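# Periodicity of chaotic trajectories at finite precision: a logarithmic correction for the logistic map and a parity effect in coupled lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The period and transient of chaotic trajectories on a grid of $M$ cells per coordinate are investigated for the logistic map and for rings of coupled expanding maps. Each cell is represented by one point, drawn at random and then kept fixed, at which the map is evaluated and rounded. For the logistic map, both averages are proved to lie asymptotically between $1.11$ and $1.14$ times $\sqrt{M/\ln M}$. This accounts for the empirical exponent $0.47$. Limit laws are obtained for the period, the transient, the basin sizes and the fraction of trajectories collapsing to zero. For a ring of $N$ maps the transient is of order $M^{N/2}$. When $N$ is even, however, the period is of order $M^{N/4}$ or less with probability bounded away from zero.

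## 1. Introduction

Much of our knowledge of chaos comes from computers, on which every trajectory ends in a cycle. The time needed to reach that cycle, and its length, limit both simulations and chaos-based ciphers.

The usual estimate replaces the computed map by a random mapping. It predicts a period of order $\varepsilon^{-D_2/2}$, where $\varepsilon=1/M$ is the precision and $D_2$ the correlation dimension [2,3]; see also [4]. Wang, Liu, Lu, Kuang and Hu [1] tested this for single and coupled logistic maps. For $N$ maps and $\varepsilon=10^{-h}$ they fitted the average period and transient by $10^{(-0.40+0.47h)N}$. They also found a dominant cycle at each precision, which they considered to conflict with the random mapping picture. In lattices they found occasional very short periods that were not accompanied by short transients.

However, the classical random mapping models discard the dynamics, since the image of a point is drawn without regard to its position. Such models, with an absorbing centre added, describe the collapse of trajectories onto a fixed point [5], including that of the logistic map [6]. Yuan and Yorke [7] proved for a randomly selected map that collapse persists at all precisions when the critical order exceeds two. The logistic map is the borderline case. A logarithm can be guessed there from these models, because the squared cell probabilities sum to order $(\ln M)/M$, and no novelty is claimed for that guess. For ordinary round-off of generic expanding maps, the rigorous results in [8] concern a fixed number of iterations. The recent studies [9,10] find the periodic regime of the logistic map numerically.

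In this paper we prove limit laws for a discretization that follows the true map to within a bounded number of grid units at every point. Only the position of the representative inside each cell is random. In Sec. 2 we replace the fitted law for the logistic map by an asymptotic formula and find the law of the dominant basin. In Sec. 3 we determine the law of collapse. In Sec. 4 we treat coupled expanding maps and show that the period depends on the parity of $N$. The last section discusses the implications and what remains unproved.

## 2. Periodicity and transient of the single logistic map

We first take
$$f(x)=4x(1-x),\tag{1}$$
whose invariant law $\mu$ has density $1/(\pi\sqrt{x(1-x)})$. Let $C_k=[(k-\frac12)/M,(k+\frac12)/M)$, and write $[x]=k$ when $x\in C_k$. A finite precision realization is a map
$$\Phi(k)=[f(z_k)],\qquad z_k\in C_k,\quad k=0,\dots,M.\tag{2}$$
Ordinary round-off has $z_k=k/M$. In the *frozen realization*, $z_0=0$ and the points $z_k$, $1\le k\le M/2$, are drawn independently from $\mu$ conditioned on $C_k\cap[0,\frac12]$. We put $z_{M-k}=1-z_k$ for $k<M/2$.

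Once these points are drawn, $\Phi$ is deterministic, and $|\Phi(k)-Mf(k/M)|\le5/2$. Like ordinary round-off, it fixes $0$ and satisfies $\Phi(k)=\Phi(M-k)$.

Let $\tau$ and $T$ be the transient and period from a uniformly chosen initial point. Probabilities refer to both the representatives and the initial point. Throughout, $\xi,\zeta,U$ are independent, with $\Pr(\xi>t)=e^{-t^2/2}$, $\Pr(\zeta>t)=e^{-t}$ and $U$ uniform on $[0,1]$. Limits are taken as $M\to\infty$, and $C$ denotes constants independent of $M$.

**Theorem 1.** *There are numbers $c_M$ with $3\le\liminf c_M\le\limsup c_M\le25/8$ such that, for $n=\pi\sqrt{M/(c_M\ln M)}$,*
$$(\tau/n,\;T/n)\Rightarrow(U\xi,\;(1-U)\xi),$$
*with convergence of all moments. In particular,*
$$\mathbb E\tau\sim\mathbb ET\sim\sqrt{\frac{\pi^3}{8c_M}}\sqrt{\frac{M}{\ln M}}.\tag{3}$$
*The ranked fractions of the grid attracted by the different cycles converge to the Poisson–Dirichlet law* $\mathrm{PD}(1/2)$.

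Three consequences deserve comment.

First, no pure power law holds. For $M=10^h$, the logarithm of $\sqrt{M/\ln M}$ has mean slope $\frac12-\frac1{20}\log_{10}\frac{14}4\approx0.473$ over $4\le h\le14$. This is the exponent fitted in [1]. At $h=8$, Eq. (3) gives about $2600$ and the fit gives about $2300$.

Second, the dynamics affects the constant. Independent images with law $\mu$ would give $c_M\to2$, or $c_M\to4$ if the reflection symmetry were imposed. Both values are excluded.

Third, a dominant cycle is likely but not certain. Under $\mathrm{PD}(1/2)$ the largest fraction has mean about $0.758$, and it exceeds one half with probability
$$\int_{1/2}^1\frac{dx}{2x\sqrt{1-x}}=\ln(1+\sqrt2)\approx0.881.$$
In Table 1 of [1], the largest fractions average $0.763$, and twelve of the fourteen exceed one half.

The proof rests on a birthday lemma, which is used again in Secs. 3 and 4. Its Poisson picture is that of [11], and cutting a rapidly mixing chain into blocks is a familiar device [12].

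Consider a sequence of finite Markov chains with state space $V$, kernel $P$ and positive stationary law $w$. Fix sets $A\subset H\subset V$ and integers $1\le m\le\ell$. A *block* is a stationary path of $\ell$ states. Two blocks *meet* if they share a state outside $H$. Let $q$ be the probability that two independent blocks meet, and $p$ the probability that a block visits $A$. Put
$$n=\ell/\sqrt q,\qquad\alpha=p/\sqrt q,\qquad w_*=\max_{x\notin H}w_x,$$
$$\delta_1=\frac m\ell,\quad\delta_2=\ell nw_*,\quad\delta_3=n\sum_{s=1}^{\ell}\sum_{x\notin A}w_xP^s(x,x),\quad\delta_4=n^2\sum_{x\in H}w_x^2.$$
Let $\Phi(x)$, $x\notin A$, be independent with laws $P(x,\cdot)$, and let the initial state have a law $\nu\le Cw$. Let $R$ be the first time the orbit enters $A$ or repeats a state. In the latter case let $R'$ be the time of the earlier visit.

**Lemma 1.** *Suppose that $q,\delta_1,\dots,\delta_4\to0$, that $n^2\sum_xw_x^2$ and $nw(A)$ are bounded, and that $|P^m(x,y)/w_y-1|\le1/n$ for all $x,y$. Then $\alpha\le nw(A)$ is bounded, and the following hold along any subsequence with $\alpha\to\alpha_\infty$.*

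*(i) $R/n$ converges in law and in all moments to $\min(\xi,\zeta/\alpha_\infty)$. The two terms correspond to repetition and to entrance into $A$. In the case of repetition, $R'/R$ is asymptotically uniform and independent of $R/n$.*

*(ii) If $\alpha_\infty=0$, the ranked $\nu$-measures of the basins converge to* $\mathrm{PD}(1/2)$.

*Proof.* Follow orbits from successive independent initial states, revealing $\Phi$ only as needed. An orbit *ends* on reaching $A$ or a state already visited by any of the orbits. Divide time into segments, each consisting of a gap of $m$ steps followed by $\ell$ further steps. When an orbit ends, let the chain run idly with kernel $P$ to the end of the segment, and start the next orbit there.

Call the resulting process $X$. Any $m$ steps contain at most one restart. Hence $\Pr(X_t=x)\le Cw_x$, and the same bound holds given the history up to time $t-m$. Given the earlier segments, the last $\ell$ states of a segment have density within $1\pm1/n$ of that of a block. For $L\ge1$, the $J\sim Ln/\ell$ such pieces before time $Ln$ can therefore be treated as independent blocks, with total variation error $O(L/\ell)$.

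First moments give the following estimates up to time $Ln$.

- A state outside $A$ recurs within $\ell$ steps with probability $O(L\delta_3+L\sqrt q)$. The second term covers recurrences across a restart.
- With probability $1-O(L^2\delta_1)$, no gap contains a visit to $A$ or a state that occurs again more than $\ell$ steps away.
- The number of pairs of times more than $\ell$ apart that carry the same state of $H$ has mean $O(L^2\delta_4)$.

Now consider the indicators of the events "blocks $i$ and $j$ meet" and "block $i$ visits $A$". Call two indicators neighbours if they involve a common block. Each is independent of the family of its non-neighbours. By [13, Theorem 2], their joint law is within $4(b_1+b_2)$ in total variation of independent Poisson variables with the same means. Here $b_1$ sums the products of means over neighbouring pairs, and $b_2$ sums the means of products over distinct neighbours. A given block is met by an independent one with probability at most $\ell^2w_*$. Thus
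$$b_1+b_2\le C(J^3q^2+J^2pq+Jp^2)+C\ell^2w_*(J^3q+J^2p)=O\big(L^3(\sqrt q+\delta_2)\big).\tag{4}$$
The same bound applies to the probability that some block takes part in two of these events.

For fixed $L$ all errors tend to zero. With probability tending to one, orbits therefore end exactly in the blocks that visit $A$ or meet an earlier block, and the earlier block is not idle. Measure time in units of $n$. The meetings converge to a Poisson process of unit intensity on $\{0<s<t\}$, and the visits to $A$ to an independent one of rate $\alpha_\infty$. The first meeting has $(s,t)$ distributed as $(U\xi,\xi)$. This gives the convergence in law in (i).

After $m$ steps from any state, the law of the chain is at most $2w$. So for large $M$ the next $n$ steps contain a repetition or a visit to $A$ with probability at least $1/3$. The Markov property gives a uniform exponential tail for $R/n$, and the moments converge.

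For (ii), order the Poisson points $(s_j,t_j)$ by $t_j$, with $t_0=0$. Orbit $j$ occupies $(t_{j-1},t_j]$. It finds a new cycle if $s_j>t_{j-1}$, and otherwise joins the orbit occupying $s_j$. The partition of any fixed number of initial states into basins thus has a limit law that does not depend on the chain. Uniform random mappings satisfy the hypotheses with $H=\emptyset$, $m=1$ and $\ell=\lceil\ln|V|\rceil$, and their ranked basin fractions converge to $\mathrm{PD}(1/2)$. By Kingman's correspondence, convergence of all sampled partitions is equivalent to convergence of the ranked fractions. Both facts are in [14, Sec. 11], and together they give (ii). ∎

*Proof of Theorem 1.* Identify $k$ with $M-k$. This preserves periods and basins and changes transients by at most one. The coordinate $\theta=\frac4\pi\arcsin\sqrt x$, $0\le x\le\frac12$, turns the folded map into the tent map $\Lambda(\theta)=1-|1-2\theta|$ and the folded law $\mu$ into Lebesgue measure.

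The cells become intervals $I_k$, $0\le k\le M/2$, with lengths $w_k$. For $k\ne0$ the folded images are independent with laws
$$P(k,k')=|I_k\cap\Lambda^{-1}I_{k'}|/w_k.$$
We use this formula also for $k=0$. This is Ulam's chain, and its stationary law is $w$. From $d\theta/dx=2/(\pi\sqrt{x(1-x)})$ we obtain $w_k\asymp((k+1)M)^{-1/2}$ and
$$w_0\sim\frac{2\sqrt2}{\pi\sqrt M},\qquad W:=\sum_kw_k^2\sim\frac{4\ln M}{\pi^2M}.\tag{5}$$
In particular, the folded uniform law is at most $Cw$. Choose
$$m=\lceil3\log_2M\rceil,\quad\ell=\lceil\ln^3M\rceil,\quad K=\ell^5,$$
$$A=\{0\},\quad H=\{0,\dots,K\},\quad G=\{k:K<k\le M/K\}.$$
The indices outside $G$ contribute $O(M^{-1}\ln K)=o(W)$ to $W$.

*Mixing.* The transfer operator $\varphi\mapsto\frac12[\varphi(\theta/2)+\varphi(1-\theta/2)]$ at least halves total variation. Averaging over cells does not increase it. Starting from the density $1_{I_k}/w_k$, we obtain
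$$|P^t(k,k')/w_{k'}-1|\le2^{1-t}/w_k,\qquad P_*^t(k',k)\le w_k+2^{1-t},\tag{6}$$
where $P_*$ is the time-reversed kernel.

*Escape from the endpoint.* Call a cell *far* if $k>M/8$. One step from $k$ leads to an index at most $4k+2$. Hence a far cell can be reached from $k$ within $t$ steps only if
$$2^{-t}\le3\sqrt{(k+1)/M}.\tag{7}$$
On the cells $1\le k\le M/8$ we have $3.4x\le f(x)<\frac12$ for large $M$, so the index strictly increases. Any return to $k\ge1$ must therefore pass through a far cell. Equations (6) and (7) give
$$P^t(k,k)\le C\sqrt{k/M}\qquad(k,t\ge1).\tag{8}$$

*Short returns.* We claim that
$$\sum_{k\ge1}w_kP^s(k,k)\le CM^{-3/5}\qquad(1\le s\le\ell).\tag{9}$$
Consider a closed path that starts at $k\ge1$ and visits an index at most $M^{1/5}$. It visits one in $[1,M^{1/5}]$, because $0$ can be left only for $1$ or $2$. By (8), such paths contribute at most
$$s\,(\max_kw_k)\sum_{1\le k\le M^{1/5}}P^s(k,k)\le CsM^{-7/10}.$$

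On all other paths the cells have length at most $\delta=CM^{-3/5}$. Generate the reversed chain from a uniform point $Y_0$ as follows. At each step choose an inverse branch of $\Lambda$ by a fair coin, apply it, and resample uniformly in the cell reached. Let $b$ be the composition of the $s$ branches. It is affine with slope $\pm2^{-s}$ and independent of $Y_0$. On the paths in question $|Y_s-b(Y_0)|\le2\delta$, so a return forces $|Y_0-b(Y_0)|\le3\delta$. This has probability at most $12\delta$, which proves (9).

*Upper bound on $q$.* Let $X,X'$ be independent blocks. If they meet, then some coincidence $X_s=X'_t$ has $s=1$, or $t=1$, or $X_{s-1}\ne X'_{t-1}$. Therefore
$$q\le2\ell W+\ell^2\Big(W-\sum_kw_k^2\sum_{k'}P(k,k')^2\Big).$$
Uniformly for $k\in G$, the variable $Mf(z_k)$ has density $\frac14+o(1)$ on an interval of length $4+o(1)$. Up to $o(1)$, the transition probabilities are thus $\frac u4,\frac14,\frac14,\frac14,\frac{1-u}4$ for some $u\in[0,1]$. Their squares sum to at least $7/32$. Hence $q\le(\frac{25}{32}+o(1))\ell^2W$.

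*Lower bound on $q$.* Let $Z$ count the pairs $2\le s,t\le\ell$ for which $X_s=X'_t\in G$ and at least one of $X_{s-1},X'_{t-1}$ is far. The predecessor of a cell of $G$ is far with probability exactly $\frac12$, so $\mathbb EZ\sim\frac34\ell^2W$. We bound the probability that two distinct pairs $(s,t)$ and $(s',t')$ are both counted. Put $i=|s-s'|$ and $j=|t-t'|$.

Suppose the two paths traverse the coincidences in opposite orders. By $2w_kw_{k'}\le w_k^2+w_{k'}^2$ and (8), the probability is at most
$$\sum_{k,k'\in G}w_kw_{k'}P^i(k',k)P^j(k,k')\le\sum_{k\in G}w_k^2P^{i+j}(k,k)\le CK^{-1/2}W.$$

Otherwise we may take $s'\le s$ and $t'\le t$. One of the paths then goes from $G$ to a far cell between the two coincidences. This follows from the definition of $Z$ if $i,j\ge1$. If $i$ or $j$ vanishes, it holds because the other path returns to its cell. Thus $2^{-\max(i,j)}\le CK^{-1/2}$ by (7). By (6), the probability is at most
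$$\sum_{k\in G}w_k^2\sum_{k'}P_*^i(k,k')P_*^j(k,k')\le CK^{-1/2}W.$$

It follows that $\mathbb EZ(Z-1)\le C\ell^4K^{-1/2}W=o(\ell^2W)$. Hence
$$q\ge\mathbb EZ-\tfrac12\mathbb EZ(Z-1)=(\tfrac34-o(1))\ell^2W.$$

*Conclusion.* Set $c_M=\pi^2Mq/(\ell^2\ln M)$. It has the stated bounds, and $n=\ell/\sqrt q$ is the scale in the theorem. Equation (6) gives the mixing hypothesis, and $n^2W$ is bounded. Moreover $nw_0\to0$ and
$$\delta_1=O(\ln^{-2}M),\quad\delta_2=O(\ell^{-3/2}),\quad\delta_3=O(\ell M^{-1/10}),\quad\delta_4=O(\ln K/\ln M).\tag{10}$$
Lemma 1 applies with $\alpha_\infty=0$. In the folded system a repetition gives $\tau=R'$ and $T=R-R'$, and in every case $\tau+T\le R+2$. Finally, $\mathbb E(U\xi)=\sqrt{\pi/8}$. ∎

## 3. Collapse of the single logistic map

A trajectory that passes close enough to $x=\frac12$ is rounded to $1$ and then stays at $0$. Let $B$ be the fraction of the grid that collapses in this way. Theorem 1 ignores these trajectories because $B\to0$, but the decay is very slow.

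**Theorem 2.** *With $c_M$ as in Theorem 1 and $\mathcal N$ a standard normal variable,*
$$\mathbb EB\sim\sqrt{\frac{\pi}{c_M\ln M}},\qquad\frac{c_M\ln M}{2}\,B\Rightarrow\mathcal N^{-2}.\tag{11}$$

Thus the typical collapsing fraction is of order $1/\ln M$. Its mean is much larger, and lies asymptotically between $1.00$ and $1.03$ times $(\ln M)^{-1/2}$. The limit is the one-sided stable law of index $1/2$, familiar from random mappings with an attracting centre [5,15].

*Proof.* Let $E_t$ be the event $X_{t-1}\ne0=X_t$ for the folded chain. Its stationary probability is $a=w_0/2$, and on $E_t$ the cell $X_{t-1}$ is far. In stationarity, (6) gives
$$\Pr(E_t,\ X_{t-j}\in H)\le w_0\big(w(H)+(K+1)2^{1-j}\big).$$
By (7), the left side vanishes unless $2^{-j}\le3\sqrt{(K+1)/M}$. Hence, for every $j\ge1$,
$$\Pr(E_t,\ X_{t-j}\in H)\le CaK^{3/2}M^{-1/2}.\tag{12}$$
Repeated entrances to $0$ within a block are therefore negligible. So $p\sim\ell a$, and by (5),
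$$\alpha^2\sim a^2n^2\sim\frac2{c_M\ln M}.$$

*The mean.* We have $\mathbb EB=\nu(0)+\sum_{t\ge1}\Pr(E_t,\ R\ge t)$. The first term and the terms $t\le m$ contribute $O(mw_0)=o(an)$. For $t>m$, mixing gives, uniformly in $t$,
$$\Pr(E_t,\ R>t-1-m)=(1+o(1))\,a\Pr(R>t-1-m).\tag{13}$$
Summation yields $\mathbb EB\le(1+o(1))\,a\,\mathbb ER$.

For the lower bound, fix $L$ and take $m<t\le Ln$. We must remove from (13) the event that $E_t$ occurs and $t-m\le R<t$. On that event, one of the last $m$ states before time $t$ has one of three properties.

- It lies in $H$. Together with $E_t$, this has probability $o(a)$ by (12).
- It lies outside $H$ and repeats a state at most $\ell$ steps earlier. This has probability $O(m\ell M^{-3/5})=o(a)$ by (9).
- It lies outside $H$ and repeats a state more than $\ell$ steps earlier. Together with $E_t$, this has probability $O(tmw_*a)=o(a)$, by mixing and the Markov property.

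Sum over $t$ and then let $L\to\infty$. This gives $\mathbb EB\sim a\,\mathbb ER\sim\sqrt{\pi/2}\,\alpha$, which is the first assertion.

*The limit law.* Run the exploration in the proof of Lemma 1 with $L=L_0/\alpha=O(\sqrt{\ln M})$, where $L_0$ is fixed and arbitrarily large. By (4) and (10), the error probabilities still tend to zero, with one exception. Repetitions in $H$ may now occur, and their expected number is $O(L^2\delta_4)=o(\alpha^{-2})$.

Let $\sigma$ be the index of the first block that visits $0$. Then $p\sigma\Rightarrow\zeta$. By the Poisson approximation, the number of meetings before block $\sigma$ is, in probability,
$$(1+o(1))\,q\sigma^2/2=(1+o(1))\,(p\sigma)^2/(2\alpha^2).$$
No block takes part in two meetings. A meeting therefore produces an ending unless its earlier block contains a repetition in $H$. Every other ending before block $\sigma$ is itself a repetition in $H$. So the number of orbits that have ended differs from the number of meetings by $o(\alpha^{-2})$ in probability. None of these orbits collapses.

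With probability tending to one, block $\sigma$ takes part in no meeting, by (4). It also contains no state of $H$ before its first $0$, by (12) summed over all blocks. Its visit to $0$ is then made by an orbit that has not yet ended. If $\Gamma$ is the index of the first initial point that collapses, we conclude that $\alpha^2\Gamma\Rightarrow\zeta^2/2$.

Given $\Phi$, the variable $\Gamma$ is geometric with parameter $B$. Thus, for $x>0$,
$$\mathbb E(1-B)^{\lfloor x/\alpha^2\rfloor}\to\Pr(\zeta^2/2>x)=e^{-\sqrt{2x}}.$$
Uniformly in $B\in[0,1]$, the power differs from $e^{-xB/\alpha^2}$ by $o(1)$. Since $e^{-\sqrt{2x}}$ is the Laplace transform of $\mathcal N^{-2}$, the second assertion follows. ∎

## 4. Periodicity of coupled map lattices

We now turn to a one-way coupled ring on the torus $\mathbb T^N$,
$$F(x)_i=g(x_i,x_{i-1}),\qquad i\in\mathbb Z/N.\tag{14}$$
Here $g:\mathbb T^2\to\mathbb T$ is smooth and $\big||\partial_1g|-|\partial_2g|\big|\ge\lambda>1$. An example is
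$$g(u,v)=2v+\beta\sin2\pi v+\gamma\sin2\pi(u-v),\qquad2\pi(|\beta|+2|\gamma|)<1.$$
The map $F$ commutes with the cyclic shift $S$ and expands the maximum norm by at least $\lambda$.

We use the following standard facts about expanding maps [16]. There is a unique absolutely continuous invariant law $\mu_N$, and its density $\rho$ is positive and Lipschitz. For some $\vartheta<1$, the covariance of $\varphi$ and $\psi\circ F^t$ is at most $C\vartheta^t\|\varphi\|_{\rm Lip}\|\psi\|_\infty$. By uniqueness, $\mu_N$ is shift invariant.

Ordinary round-off commutes with $S$, and we define the frozen realization so that it does too. The cells are products of the intervals $C_k$, indexed by $(\mathbb Z/M)^N$. Let $A$ be the set of cells with spatial period less than $N$. In each shift class outside $A$, choose one cell $k$, draw $z_k$ independently from $\mu_N$ conditioned on that cell, and put $z_{S^jk}=S^jz_k$. For a cell of least spatial period $N'<N$, repeat periodically its representative in an independent realization of the $N'$-site ring. As before, $\Phi(k)$ is the cell containing $F(z_k)$.

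**Theorem 3.** *Fix $N$, and let the initial cell have a law at most $C$ times the uniform law. Then $\mathbb E\tau\asymp\mathbb ET\asymp M^{N/2}$, and the following hold.*

*(a) If $N$ is odd, there is a scale $n\asymp M^{N/2}$ such that*
$$(\tau/n,\;T/n)\Rightarrow(U\xi,\;D(1-U)\xi),$$
*where $D$ is the order of an independent uniform element of $\mathbb Z/N$. When cycles related by a shift are identified, the ranked probabilities of the basins converge to* $\mathrm{PD}(1/2)$.

*(b) Let $N=2^rN_0$ with $N_0$ odd and $r\ge1$, and let $N_*$ be the least spatial period of the final cycle. With probability tending to one,*
$$N_*\in\{N,\ N/2,\ \dots,\ N/2^r\},$$
*and each of these values has probability bounded away from zero. Both $\tau/M^{N/2}$ and $T/M^{N_*/2}$ are bounded away from $0$ and $\infty$ in probability.*

The averages thus obey a power law, but for even $N$ they hide a mixture of different exponents. Coalescence of two chaotic copies through round-off is well known [17]. Here the two halves of the ring coalesce at a rate of order $M^{-N/2}$ per step, which is exactly the reciprocal of the time needed to close a cycle. Coalescence shortens the period and leaves the order of the transient unchanged. This is the pattern of the anomalies reported in [1].

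*Proof.* Put $w_k=\mu_N(C_k)\asymp M^{-N}$ and $P(k,k')=\mu_N(C_k\cap F^{-1}C_{k'})/w_k$. The law $w$ is stationary, and $P$ commutes with $S$. Until it enters $A$ or revisits a shift class, an orbit of $\Phi$ is a path of this chain. We apply Lemma 1 to the chain of shift classes, with $H=A$.

*Mixing.* We use the dissipation-time argument of [18]. On $L^2(\mu_N)$, let $Q\psi=\psi\circ F$ and let $\Pi$ average over cells. On functions of the cell, $P=\Pi Q$. Let $\psi$ be such a function with mean zero and norm one, so that $\|\psi\|_\infty\le CM^{N/2}$.

Each $1_{C_k}/w_k$ can be approximated in $L^1$ within $M^{-N}$ by a function of Lipschitz norm at most $M^C$. Decay of correlations then gives $\|\Pi Q^t\psi\|\le\frac12$ for some $t=O(\ln M)$ independent of $\psi$. For $\psi_j=P^j\psi$, orthogonality gives
$$\|Q\psi_{j-1}-\psi_j\|^2=\|\psi_{j-1}\|^2-\|\psi_j\|^2.$$
Since $Q$ is an isometry, telescoping and the Cauchy–Schwarz inequality yield
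$$\|\psi_t\|\le\tfrac12+\sqrt{t(1-\|\psi_t\|^2)}.$$
Hence $\|\psi_t\|^2\le1-1/(16t)$. By iteration, $P^m$ has norm at most $M^{-2N}$ on mean-zero functions for some $m=O(\ln^3M)$. Therefore $|P^m(k,k')/w_{k'}-1|\le CM^{-N}$. Take $\ell=\lceil\ln^4M\rceil$.

*Backward paths.* Lift $F$ to a diffeomorphism of $\mathbb R^N$. Its inverse branches are $b_d(y)=F^{-1}(y+d)$, where $d$ runs over representatives of $\mathbb Z^N$ modulo its image under the linear part of $F$. They contract by $1/\lambda$. The weights
$$v_d(y)=\frac{\rho(b_dy)}{\rho(y)\,|\det DF(b_dy)|}$$
sum to one and have Lipschitz logarithms.

To generate the reversed chain, take $Y_0$ in a bounded fundamental domain with law $\mu_N$. At step $j$, choose $d_j$ with probability $v_{d_j}(Y_{j-1})$, apply $b_{d_j}$, and resample from $\mu_N$ in the cell reached. For a word $\omega=(d_1,\dots,d_t)$, let $b_\omega$ be the composed branch. Contraction gives
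$$|Y_t-b_\omega(Y_0)|\le C/M,\qquad|Y_t-b_\omega(0)|\le C(\lambda^{-t}+1/M),\tag{15}$$
and all these points stay in a bounded set.

Let $W_\omega$ be the product of the weights along the exact backward orbit of $0$, so that $\sum_\omega W_\omega=1$. Apply (15) to the initial parts of $\omega$. For $t\le M$, the probability of $\omega$ given $Y_0$ is then within a constant factor of $W_\omega$. The same is true for the exact backward orbit of a $\mu_N$-distributed point, whose endpoint has law $\mu_N$.

Comparing the two, we find that $P_*^t(k,E)$ is at most $C$ times the volume of the $C(\lambda^{-t}+1/M)$-neighbourhood of the cells in $E$. The set $A$ lies within $1/M$ of finitely many proper subtori, and all cell weights are comparable. Hence, for $t\le M$,
$$P_*^t(k,k'),\ \ P^t(k,k'),\ \ P_*^t(k,A)\ \le\ C(\lambda^{-t}+1/M).\tag{16}$$

Suppose the path returns to its shift class after $t\ge1$ steps. Then $|b_\omega(Y_0)-S^jY_0-e|\le C/M$ for some $j$ and one of boundedly many $e\in\mathbb Z^N$. Since $b_\omega$ is a contraction and $S^j$ an isometry, each such condition confines $Y_0$ to a set of diameter $O(1/M)$. Summing with the weights $CW_\omega$ shows that the stationary return probability is $O(M^{-N})$ for $t\le M$.

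*The rates.* Let $Z$ count the pairs of times at which two independent blocks occupy the same class outside $A$. Then $\mathbb EZ\asymp\ell^2M^{-N}$. Given one coincidence, another at lags $(i,j)$ has probability at most $C(\lambda^{-\max(|i|,|j|)}+1/M)$, by (16). These bounds have a bounded sum over $|i|,|j|\le\ell$. Thus $\mathbb EZ^2\le C\,\mathbb EZ$, and the second moment inequality gives $q\asymp\ell^2M^{-N}$. So $n\asymp M^{N/2}$.

The same argument for the number of visits to $A$ gives $p\asymp\ell w(A)$. For odd $N$ we have $w(A)=O(M^{-2N/3})$, so $\alpha\to0$. For even $N$ we have $w(A)\asymp M^{-N/2}$, so $\alpha\asymp1$. In both cases $\delta_1\to0$, and $\delta_2,\delta_3,\delta_4$ are $O(\ell M^{-N/2})$. Lemma 1 applies.

*Closing outside $A$.* If $X_R=S^jX_{R'}$, then $\tau=R'$, and $T$ is $R-R'$ times the order of $j$ in $\mathbb Z/N$. The approximation by independent blocks also holds before passing to classes. Shifting one block changes neither the joint law of the blocks nor their classes. So $j$ is asymptotically uniform and independent of $(R,R')$. With Lemma 1 this proves (a).

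*Entering $A$.* Let $N$ be even. Since $\alpha\asymp1$, closing outside $A$ and entering $A$ both have probabilities bounded away from zero. Cells of $A$ whose least period is not $N/2$ have total weight $O(M^{-2N/3})$. With probability tending to one, they are not visited in $O(n)$ steps. For each $k\in A$ and fixed $L\ge1$,
$$\Pr(R\le Ln,\ X_R=k)\le CLnM^{-N}\le C'LM^{-N/2}.$$
Conditional on entrance by time $Ln$, the entrance cell therefore has an admissible initial law for the ring of $N/2$ sites. The representatives of that ring are independent of the path so far. The total transient is $R$ plus the transient in the smaller ring, and the period is that of the smaller ring. Induction on $r$, followed by $L\to\infty$, proves (b).

Finally, $\tau+T\le NR+M^{N/2}$ always holds, which gives the upper bounds on the means. Closing outside $A$ gives the lower bounds. ∎

## 5. Discussion and conclusion

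We have obtained limit laws for the period, transient and basins of frozen finite precision realizations. For the logistic map, the fitted exponent $0.47$ is explained by the law $\sqrt{M/\ln M}$, with a prefactor determined to about two percent. The dominant cycle is a consequence of $\mathrm{PD}(1/2)$ statistics, and the collapsing fraction vanishes only logarithmically.

For chaos communications, Theorem 3 shows that a large average period is an inadequate guarantee. In a homogeneous ring of $2^r$ sites, a non-vanishing share of trajectories ends on a cycle of length of order $\sqrt M$, as short as that of a single map. An odd number of sites removes this effect.

Two limitations should be stated plainly. First, the theorems concern random representatives, and they remain unproved for $z_k=k/M$. For that choice we conjecture Eq. (3) with $c_M=3$ after averaging over $M$. The possible excess over $3$ in Theorem 1 comes from mergers of neighbouring cells near the endpoints, which centred representatives do not allow. Second, Theorem 3 assumes uniform expansion and independent representatives for whole-lattice cells. The coupled logistic ring of [1] has the same invariant sublattices, but it has folds and is rounded site by site. For that system the theorem suggests the cause of the short periods without proving it.
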